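# A short proof that Subset Feedback Vertex Set is fixed-parameter tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk proved that Subset Feedback Vertex Set can be solved in time $2^{O(k\log k)}n^{O(1)}$ and polynomial space. We give a short, self-contained proof, with the deterministic bound $(38k)^k n^{O(1)}$. If there are many marked edges, we add them to an arbitrary spanning forest of the unmarked edges and branch on the vertices of high degree. If there are few, we branch on minimum cuts around an end of a marked edge. The only outside result used is that minimum vertex cuts can be computed in polynomial time.

## 1. Introduction

Let $G$ be a simple undirected graph on $n$ vertices, and let $S\subseteq E(G)$ be a set of *marked* edges. An *$S$-cycle* is a simple cycle containing a marked edge. A *solution* of the instance $(G,S,k)$ is a set of at most $k$ vertices that meets every $S$-cycle. Edge Subset Feedback Vertex Set asks whether a solution exists.

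In Subset Feedback Vertex Set, the cycles to be met are those through a given set of vertices. This reduces to the edge version by marking all edges incident with those vertices.

**Theorem 1.** *Edge Subset Feedback Vertex Set, and hence Subset Feedback Vertex Set, can be solved deterministically in time $(38k)^k n^{O(1)}=2^{O(k\log k)}n^{O(1)}$ and polynomial space.*

This is the main theorem of Cygan, Pilipczuk, Pilipczuk and Wojtaszczyk [1], with an explicit bound.

### Previous results

Fixed-parameter tractability was proved independently in [1] and by Kawarabayashi and Kobayashi [2]. The table lists these and later proofs, with $m=|E(G)|$.

| Source | Running time | Main ingredients |
|---|---|---|
| Cygan et al. [1] | $2^{O(k\log k)}n^{O(1)}$ | Iterative compression, Gallai's theorem, the expansion lemma, reductions to $O(k^3)$ marked edges, a Multiway Cut algorithm |
| Kawarabayashi, Kobayashi [2] | $f(k)n^2m$ | Graph minor theory |
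| Cygan, Pilipczuk, Pilipczuk [3] | $2^{O(k\log k)}n^{O(1)}$ | Group labellings, iterative compression, a Multiway Cut algorithm |
| Wahlström; Iwata, Wahlström, Yoshida [4] | $4^kn^{O(1)}$ | Half-integral relaxations of valued constraint problems |
| Lee, Wahlström [5] | $4^kn^{O(1)}$ | An LP on biased graphs, with proofs of separation, half-integrality and persistence |
| Lokshtanov, Ramanujan, Saurabh [6] | $2^{O(k\log k)}(n+m)$; randomized $O(25.6^k(n+m))$ | Connectivity preprocessing, important separators |
| Iwata, Yamaguchi, Yoshida [7] | $O(4^kkm)$ | An augmentation algorithm for half-integral path packing |

The bound of [7] is the best I know, and I do not improve it.

The simplest earlier proof I know is that of [3], which also covers Group Feedback Vertex Set. It encodes the problem by group labels, applies iterative compression, and untangles the labels. It then applies a flow-based reduction rule, bounds the number of path labels between two vertices of the old solution, and enumerates labellings of that solution. For each labelling it calls a fixed-parameter algorithm for Multiway Cut, which needs its own proof.

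### What is new

The new step is Lemma 2. Let $F$ be **any** maximal forest of $G-S$. Every cycle of $F\cup S$ contains a marked edge, so every solution is an *ordinary* feedback vertex set of $F\cup S$. The converse is false, but a necessary condition is enough for branching. After one elementary cleaning rule, a degree count in $F\cup S$ shows that either $|S|<9k$, or every solution meets an explicit set of at most $18k$ vertices.

This count replaces all of Section 3 of [1]: iterative compression, maximal instances, Gallai's theorem, the expansion lemma and the case analysis of bubbles. Branching on it leaves fewer than $9k$ marked edges instead of $O(k^3)$.

We then handle few marked edges directly, so no Multiway Cut algorithm or theorem on important separators is assumed. The whole proof has one reduction rule and three lemmas. The algorithm changes the instance only by deleting vertices and unmarking edges.

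### Borrowed ideas

The degree count adapts the standard high-degree branching for ordinary Feedback Vertex Set [8, Section 3.3]. The cleaning rule is a variant of Reductions 1 and 3 of [1], and the forest in Lemma 3 is their forest of bubbles. A spanning forest of $G-S$ also appears in [1], following Guillemot, where it is used to enumerate partitions once $S$ is already small.

Section 4 uses Marx's method of pushing a separator [9] and the idea of Chen, Liu and Lu [10] of measuring progress by the size of a minimum cut. Pushing was applied to the present problem in [6]. I claim no novelty for these techniques, and everything needed from them is proved below.

## 2. Cleaning

An edge *leaves* a vertex set if exactly one of its ends lies in the set. Every edge leaving a component of $G-S$ is marked.

> **Cleaning rule.** If exactly one or exactly two edges leave a component of $G-S$, unmark one of them.

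A cycle uses an even number of the edges leaving any vertex set. So if one edge leaves the component, it lies on no cycle. If two do, every cycle through one also passes through the other. In both cases the rule preserves the family of $S$-cycles, and hence the solutions.

After at most $|S|$ applications the instance is *clean*: each component of $G-S$ is left by no edge or by at least three edges.

## 3. Many marked edges

**Lemma 2.** *Let $(G,S,k)$ be clean, with $k\ge1$ and $|S|\ge 9k$. In polynomial time one can find a set $Z$ of at most $18k$ vertices that meets every solution.*

*Proof.* Put $s=|S|$. Choose a spanning tree in each component of $G-S$, and let $F$ be the set of their edges. Obtain $H$ from the graph $(V(G),F\cup S)$ by repeatedly deleting vertices of degree at most one. Write $d(v)$ for the degree of $v$ in $H$, and let
$$Z=\{v\in V(H): d(v)\ge s/(3k)\}.$$

*The set $Z$ is small.* Since $H-S$ is a forest, $|E(H)|\le |V(H)|+s$. Therefore
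$$\sum_{v\in V(H)}\bigl(d(v)-2\bigr)\le 2s .$$
Every term is nonnegative. As $s\ge 9k$, each vertex of $Z$ contributes at least $s/(3k)-2\ge s/(9k)$. Hence $|Z|\le18k$.

*The set $Z$ meets every solution.* Let $c$ be the number of components of $G-S$ that are left by some edge. The instance is clean, so $3c\le 2s$. Extending $F$ to a maximal forest of $G$ can only join up these $c$ components, so it adds at most $c$ edges. All maximal forests of $G$ have the same size. Thus every forest in $G$ has at most $|F|+2s/3$ edges.

Let $T$ be a solution, and let $D$ be the set of edges of $H$ with an end in $T$. Every cycle of $F\cup S$ lies in $H$ and contains a marked edge. It therefore meets $T$ and uses an edge of $D$. So $(F\cup S)\setminus D$ is a forest, which gives
$$|F|+s-|D|\le |F|+2s/3 .$$
Hence $|D|\ge s/3$. One of the at most $k$ vertices of $T$ is then incident with at least $s/(3k)$ edges of $H$, and this vertex belongs to $Z$. ∎

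## 4. Few marked edges

Let $V(S)$ be the set of ends of marked edges. When $|S|<9k$, we can afford to try deleting each vertex of $V(S)$. This section deals with solutions that avoid $V(S)$.

For a vertex set $X$, let $N(X)$ be its neighbourhood **in $G-S$**, that is, the set of vertices outside $X$ joined to $X$ by an unmarked edge. We write $X+v$ for $X\cup\{v\}$. We use the standard inequality
$$|N(X\cap Y)|+|N(X\cup Y)|\le |N(X)|+|N(Y)|. \tag{1}$$
To verify it, put $N[X]=X\cup N(X)$. Then $N[X\cup Y]=N[X]\cup N[Y]$ and $N[X\cap Y]\subseteq N[X]\cap N[Y]$. This proves the inequality for $N[\cdot]$, and subtracting $|X\cap Y|+|X\cup Y|=|X|+|Y|$ gives (1).

A vertex set is a **pocket** if it contains exactly one vertex of $V(S)$, called its *root*, and the root is incident with exactly one marked edge. Thus exactly one marked edge leaves a pocket, and none lies inside it. A pocket need not be connected. Pockets with the same root are closed under union and intersection.

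A pocket $A$ is **good** if there are a pocket $R\supseteq A$ and a solution $T\supseteq N(R)$.

**Lemma 3.** *If $S\neq\emptyset$ and some solution $T$ avoids $V(S)$, then $\{z\}$ is a good pocket for some $z\in V(S)$.*

*Proof.* In $G-T$, contract each component of $G-T-S$ to a node, keeping all marked edges. Any cycle of the resulting multigraph, including a loop or a parallel pair, would lift to an $S$-cycle of $G-T$. So the multigraph is a forest with edge set $S\ne\emptyset$, and it has a node of degree one. The corresponding component $R$ is a pocket with $N(R)\subseteq T$. Take $z$ to be its root. ∎

We now show how to enlarge a good pocket. For a pocket $A$, define
$$\lambda(A)=\min\{|N(R)| : R\supseteq A \text{ is a pocket}\}.$$
Put $\lambda(A)=\infty$ if $A$ is not a pocket. Adding vertices to a pocket cannot decrease $\lambda$, and every good pocket has $\lambda(A)\le k$.

If $A$ is a pocket with root $z$, then $\lambda(A)$ is the minimum size of a set $X\subseteq V(G)\setminus A$ that meets all paths of $G-S$ from $A$ to $V(S)\setminus\{z\}$. Indeed, each $N(R)$ in the definition is such a set. Conversely, given $X$, the vertices reachable from $A$ in $G-S-X$ form a pocket whose neighbourhood lies in $X$. So $\lambda(A)$ is given by one minimum vertex cut computation.

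Starting from a pocket $A$, add vertices one at a time for as long as this is possible without increasing $\lambda$. Call the resulting pocket $A^*$. It is computed in polynomial time and satisfies
$$\lambda(A^*+v)>\lambda(A)\ \text{ for all } v\notin A^*, \qquad\qquad |N(A^*)|=\lambda(A). \tag{2}$$
The first property is the stopping condition. It implies that a pocket $R\supseteq A^*$ attaining $\lambda(A^*)=\lambda(A)$ has no vertex outside $A^*$, which gives the second.

**Lemma 4.** *Let $A$ be a good pocket and let $M=A^*$. Then some solution contains $N(M)$, or $M+v$ is a good pocket for some $v\in N(M)$.*

*Proof.* Take a pocket $R\supseteq A$ and a solution $T\supseteq N(R)$. Let $Q$ be the pocket $R\cup M$. Since $R\cap M$ is a pocket containing $A$, we have $|N(R\cap M)|\ge\lambda(A)=|N(M)|$. By (1), $|N(Q)|\le|N(R)|$. Hence
$$T'=\bigl(T\setminus N(R)\bigr)\cup N(Q)$$
has at most $k$ vertices.

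Suppose that an $S$-cycle $C$ avoids $T'$. It meets $T$, so it contains a vertex of $N(R)\setminus N(Q)$. This vertex lies in $Q$, because $R\subseteq Q$. No marked edge lies inside $Q$, so $C$ also has a vertex outside $Q$. Thus at least two edges of $C$ leave $Q$, and one of them is unmarked. Its outer end lies in $N(Q)\subseteq T'$, a contradiction. So $T'$ is a solution.

Since $M\subseteq Q$, we have $N(M)\subseteq Q\cup N(Q)$. If $N(M)\subseteq N(Q)$, then $T'$ contains $N(M)$. Otherwise some $v\in N(M)$ lies in $Q$, and $Q$ and $T'$ witness that $M+v$ is a good pocket. ∎

## 5. The algorithm and proof of Theorem 1

Each recursive call of Solve receives its own copy of the graph, with the current marks on the surviving edges. Grow works with the cleaned instance of the Solve call that started it.

> **Solve**$(G,k)$
>
> 1. If $G$ has no $S$-cycle, answer YES and halt the whole algorithm. Otherwise, if $k=0$, return.
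> 2. Clean the instance. If $|S|\ge9k$, take $Z$ from Lemma 2. Otherwise put $Z=V(S)$.
> 3. For each $z\in Z$, call Solve$(G-z,\,k-1)$ and Grow$(\{z\})$.
>
> **Grow**$(A)$
>
> 1. If $\lambda(A)>k$, return.
> 2. Put $M=A^*$ and call Solve$(G-N(M),\,k-|N(M)|)$.
> 3. For each $v\in N(M)$, call Grow$(M+v)$.

If the initial call returns, the answer is NO. The test in line 1 of Solve is polynomial, since it asks whether all marked edges are bridges.

**Time and space.** Let $K$ be the initial budget. We may assume $1\le K\le n$. We always have $|Z|\le18K$ and, by (2), $|N(M)|\le K$.

In a clean instance, every pocket $R$ has $N(R)\neq\emptyset$. Otherwise $R$ would be a union of components of $G-S$, and exactly one edge would leave the component of its root. Hence $\lambda\ge1$.

Fix a call of Solve with budget $k$. Give level $1$ to the Grow calls it makes, and level $j+1$ to the Grow calls made by those of level $j$. There are at most $18K^j$ calls of level $j$. By (2), each has $\lambda(A)\ge j$. So it either returns at once or makes one Solve call, with budget between $0$ and $k-j$.

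Let $C(k)$ be the maximum number of Solve calls in the recursion tree of a Solve call with budget at most $k$. Then $C(0)=1$ and
$$C(k)\le 1+18K\,C(k-1)+\sum_{j=1}^{k}18K^j\,C(k-j).$$
Induction gives $C(k)\le(38K)^k$, because
$$\frac1{38}+\frac{18}{38}+18\sum_{j\ge1}38^{-j}=\frac12+\frac{18}{37}<1.$$

Charge a Grow call that returns at once to its parent, and every other Grow call to the Solve call it makes. Each call takes polynomial time apart from recursion, so the total time is $(38K)^Kn^{O(1)}$. The recursion depth is $O(K^2)$ and each call stores polynomially much data, so the space is polynomial.

**A YES answer is correct.** Cleaning preserves the $S$-cycles of the current graph. Every deleted vertex is paid for, and the budget never becomes negative. So the vertices deleted on the way to a YES answer form a solution of the input.

**If a solution exists, the answer is YES.** We use induction on $k$. If $G$ has no $S$-cycle, the algorithm answers YES. Otherwise $k\ge1$, and $S\neq\emptyset$ after cleaning.

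If some solution contains a vertex $z\in Z$, then Solve$(G-z,k-1)$ answers YES by induction. Suppose that no solution does. By Lemma 2 we are in the case $Z=V(S)$. By Lemma 3, Grow is then called on a good pocket.

Among the good pockets on which this Solve call and its Grow calls invoke Grow, let $A$ be a largest one, and put $M=A^*$. Since $\lambda(A)\le k$, this call passes line 1. By the choice of $A$, no set $M+v$ with $v\in N(M)$ is a good pocket. By Lemma 4, some solution contains $N(M)$. As $N(M)\neq\emptyset$, the call Solve$(G-N(M),\,k-|N(M)|)$ answers YES by induction. This proves Theorem 1. ∎
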